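\documentclass[numbers=enddot,12pt,final,onecolumn,notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\NSym}{\operatorname{NSym}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Stufufuffle bases of the quasisymmetric functions over arbitrary rings}
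\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} We determine, for every commutative base ring, when $\QSym$ has a homogeneous basis that multiplies by the stufufuffle product with parameters $a$ and $b$. This happens if and only if $a^2-4b$ is invertible modulo every prime. We also give a necessary and sufficient condition for such a basis to have the deconcatenation coproduct. The enriched $q$-monomial basis of Grinberg and Vassilieva covers cases in which $a^2-4b$ is the square of a unit.

Both criteria are proved for the Hopf algebra $Q_F$ attached to an arbitrary formal group law $F$. We then classify the $Q_F$ over every field and over $\ZZ$. Over a field, all laws of height $1$ yield $\QSym$, whereas a law of finite height at least $2$ can be recovered from its Hopf algebra. Over $\ZZ$, the stufufuffle Hopf algebras are classified by the set of primes dividing $a^2-4b$.
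\end{abstract}

\tableofcontents

\section{Introduction}

The monomial basis of the Hopf algebra $\QSym$ of quasisymmetric functions multiplies by the quasi-shuffle product and comultiplies by deconcatenation. Over $\QQ$, a change of basis turns the quasi-shuffle into the ordinary shuffle (Hoffman \cite{Hof00}), and the same holds for the block shuffle from the theory of multizeta values (Keilthy \cite{Kei22}). Bouillot, Novelli and Thibon \cite{BNT22} placed all three products in a two-parameter family, associated with the formal group law
\begin{equation}\label{eq.Fab}
F_{a,b}(X,Y)=\frac{X+Y+aXY}{1-bXY},
\end{equation}
and realized each member by a basis of $\QSym$ in characteristic $0$.

Grinberg and Vassilieva \cite{GV23}, who call these products \emph{stufufuffles}, found a realization that does not need characteristic $0$. Their main result concerns the enriched $q$-monomial functions $\eta^{(q)}_\alpha$ over a commutative ring $\kk$. If
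\begin{equation}\label{eq.GV}
a=(q-1)u,\qquad b=-qu^2,\qquad u\text{ and }q+1\text{ are invertible},
\end{equation}
then the $u^{\ell(\alpha)}\eta^{(q)}_\alpha$ form a basis of $\QSym$ that multiplies by the stufufuffle product and comultiplies by deconcatenation \cite[\S 3, \S 5, \S 6.2]{GV23}. The hypothesis \eqref{eq.GV} forces the discriminant $D=a^2-4b$ to be the square of a unit. Some hypothesis is needed, since the shuffle algebra has nilpotents in positive characteristic.

In this paper, we replace \eqref{eq.GV} by necessary and sufficient conditions. We do so for all formal group laws. Each law $F$ defines a product on compositions, and thus a graded Hopf algebra $Q_F$. We call $F$ \emph{ordinary} if, for each prime $p$, the coefficient of $X^p$ in its $p$-series is invertible modulo $p$. We show that $\QSym$ has a homogeneous basis multiplying by this product if and only if $F$ is ordinary, and if and only if $Q_F$ is a polynomial ring (Theorem \ref{thm.product}). For $F_{a,b}$, the condition says that $D$ is invertible modulo every prime. Whether the basis can also be made to comultiply by deconcatenation is decided by an integrality condition on units (Theorem \ref{thm.hopf}). This second condition is automatic over local rings and in positive characteristic. It holds for $F_{a,b}$ whenever $2D$ is invertible, but it can fail when only $D$ is (Theorem \ref{thm.stuf}).

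Next we ask when $Q_F\cong Q_G$ for two laws that need not be ordinary. We answer this completely over every field (Theorem \ref{thm.fields}) and over $\ZZ$ (Theorem \ref{thm.Z}). The main ingredient is a rigidity theorem: over a complete local ring, a law of finite height at least $2$ is determined by its Hopf algebra (Theorem \ref{thm.rigid}). In contrast, over a perfect field, the algebra $Q_F$ alone remembers only the height.

Much was known for $b=0$. Hazewinkel \cite{Haz01} proved the Ditters conjecture that $\QSym$ is a polynomial ring over $\ZZ$, and Guo and Xie \cite{GX08} extended his results to mixable shuffle algebras over $\FF_p$, $\ZZ_p$ and $\ZZ$. Newman and Radford \cite{NR79} and Kuhn \cite{Kuh19} classified quasi-shuffle Hopf algebras over perfect fields. The height $1$ case of Theorem \ref{thm.fields} over a perfect field can also be deduced from Kuhn's theorem on split Hopf algebras, which builds on \cite{GLM92}. Deforming the shuffle by a power series is the subject of \cite{FPT16} and \cite{HI17}, and the connection with formal group laws is made in \cite{BNT22}; these papers work in characteristic $0$. We borrow three methods: Borel's theorem as a route to polynomiality \cite{BR08,Kuh19}, the leading words of primitive elements \cite{Haz05}, and characters as a description of maps to $\QSym$ \cite{ABS06,LT23}.

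\subsection{Structure of the paper}

Section \ref{sec.prelim} defines $Q_F$ and computes its Frobenius map. We compare $Q_F$ with $\QSym$ as an algebra in Section \ref{sec.product}, and as a Hopf algebra in Section \ref{sec.hopf}.

Section \ref{sec.rigid} contains the rigidity theorem and the classification over fields, and Section \ref{sec.Z} the classification over $\ZZ$. In Section \ref{sec.app}, we apply the results to the stufufuffle product.

\section{Formal group laws and quasisymmetric functions}\label{sec.prelim}

\subsection{Formal group laws}

\begin{convention}
Throughout, $\kk$ is a commutative ring and $p$ is a prime. A \emph{law} is a one-dimensional commutative formal group law $F=\sum_{i,j}F_{i,j}X^iY^j$. We write $\Ga=X+Y$ and $\Gm=X+Y+XY$. The $m$-fold $F$-sum of $X_1,\ldots,X_m$ is denoted by $F^{(m)}(X_1,\ldots,X_m)$, and $[m]_F(X)=F^{(m)}(X,\ldots,X)$.
\end{convention}

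\begin{definition}
Let $v_p=v_p(F)$ be the coefficient of $X^p$ in $[p]_F(X)$. The law $F$ is \emph{ordinary} if $v_p$ is invertible in $\kk/p\kk$ for every prime $p$.
\end{definition}

For example, $\Gm$ is ordinary, and so is every law over a $\QQ$-algebra. We use the following classical facts, all of which are in \cite{Haz78}. The first two are due to Lazard, and the last to Honda \cite{Hon70}.

\begin{enumerate}
\item[\textbf{(F1)}] There is a universal law, defined over a polynomial ring over $\ZZ$.
\item[\textbf{(F2)}] Over a field of characteristic $p$, the series $[p]_F$ either is $0$, or is a series in $X^{p^h}$ with nonzero coefficient of $X^{p^h}$ for some $h\geq1$. The \emph{height} of $F$ is $\infty$ or $h$, respectively. A law of height $\infty$ is isomorphic to $\Ga$.
\item[\textbf{(F3)}] If $\kk$ is torsion-free as an abelian group, there is a unique isomorphism $\log_F:F\to\Ga$ over $\kk\otimes\QQ$ with linear coefficient $1$. It has the form
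\[
\log_F(X)=\sum_{j\geq1}\frac{\omega_j}{j}X^j\qquad\text{with }\omega_j\in\kk .
\]
\item[\textbf{(F4)}] Let $\kk=\ZZ_p$, and take heights modulo $p$. Every element of $\ZZ_p$ is the linear coefficient of an endomorphism of $F$. If $F$ has height $\infty$, then $\log_F\in\ZZ_p[[X]]$. If $F$ has height $1$, there is a unique $u_p(F)\in\ZZ_p^\times$, the \emph{unit root}, such that
\[
\omega_{pj}\equiv u_p(F)\,\omega_j \pmod{pj\ZZ_p}\qquad\text{for all }j\geq 1.
\]
Two laws of height $1$ with the same unit root are isomorphic.
\end{enumerate}

\subsection{The Hopf algebras $N_F$ and $Q_F$}

Let $N$ be the free associative $\kk$-algebra on $z_1,z_2,\ldots$, with $z_n$ of degree $n$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$, of length $\ell(\alpha)=\ell$ and size $|\alpha|$, put $z_\alpha=z_{\alpha_1}\cdots z_{\alpha_\ell}$. We call the $z_\alpha$ \emph{words}. We allow infinite sums of homogeneous elements of increasing degrees, and write $y_n$ for the degree $n$ component of such a sum $y$. Put $z=\sum_{n\geq1}z_n$, so that $z^j$ is the sum of all words of length $j$.

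\begin{definition}
For a law $F$, let $N_F$ be the algebra $N$ with the coproduct
\[
\Delta z=F(z\otimes1,\,1\otimes z),
\]
read degree by degree and extended multiplicatively. The axioms of a law make $N_F$ a connected graded cocommutative bialgebra, hence a Hopf algebra. Let $Q_F$ be its graded dual, and let $(x_\alpha)$ be the basis dual to $(z_\alpha)$. We abbreviate $x_{(n)}$ to $x_n$.
\end{definition}

The coproduct of $Q_F$ is deconcatenation. Its product is
\begin{equation}\label{eq.rule}
x_\alpha x_\beta=\sum\ \Big(\prod_{s=1}^kF_{\ell(\alpha^s),\ell(\beta^s)}\Big)\,
x_{(|\alpha^1|+|\beta^1|,\ \ldots,\ |\alpha^k|+|\beta^k|)},
\end{equation}
where the sum runs over all $k\geq0$ and all factorizations $\alpha=\alpha^1\cdots\alpha^k$ and $\beta=\beta^1\cdots\beta^k$ such that, for each $s$, at least one of $\alpha^s,\beta^s$ is nonempty.

\begin{example}
For $F=\Gm$ we get $N_F=\NSym$ and $Q_F=\QSym$, and $x_\alpha$ is the monomial function $M_\alpha$. For $F=\Ga$, the algebra $Q_F$ is the shuffle algebra. The nonzero coefficients of $F_{a,b}$ are among $F_{i+1,i}=F_{i,i+1}=b^i$ and $F_{i+1,i+1}=ab^i$ for $i\geq0$. Hence $Q_{a,b}:=Q_{F_{a,b}}$ is the stufufuffle Hopf algebra of \cite[\S 6.2]{GV23}, and \eqref{eq.rule} for $(a,b)=(q-1,-q)$ is the rule of \cite[Theorem 5.1]{GV23}.
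\end{example}

\begin{convention}
The notation $Q_F\cong Q_G$ always refers to an isomorphism of graded Hopf algebras over $\kk$. It is equivalent to $N_G\cong N_F$.
\end{convention}

Thus $Q_F\cong\QSym$ means that $\QSym$ has a basis, with $\alpha$-th element of degree $|\alpha|$, that multiplies by \eqref{eq.rule} and comultiplies by deconcatenation.

\subsection{Morphisms and multipliers}

By a \emph{morphism} $\varphi:N_G\to N_F$ we mean a graded algebra homomorphism. It is determined by $\gamma=\varphi(z)$, which can be any element without constant term. The coefficient $c_n=c_n(\varphi)$ of $z_n$ in $\gamma$ is the \emph{$n$-th multiplier} of $\varphi$ (or of $\gamma$). We have
\begin{equation}\label{eq.triangular}
\varphi(z_\alpha)=c_{\alpha_1}\cdots c_{\alpha_\ell}\,z_\alpha+(\text{longer words}).
\end{equation}
So $\varphi$ is bijective if and only if all multipliers are units, and multipliers are multiplied under composition.

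We say that $\varphi$ is \emph{$n$-Hopf} if it commutes with $\Delta$ in degrees $\leq n$. This means that
\begin{equation}\label{eq.Gelement}
\Delta\gamma=G(\gamma\otimes1,\,1\otimes\gamma)
\end{equation}
holds in degrees $\leq n$. If \eqref{eq.Gelement} holds in all degrees, then $\varphi$ is a \emph{Hopf morphism}, and we call $\gamma$ a \emph{$G$-element} of $N_F$.

For $g\in X\kk[[X]]$, let $\Psi_g$ be the morphism $z\mapsto g(z)$. All its multipliers equal $g'(0)$. Comparing coefficients of $z_1^i\otimes z_1^j$ shows that
\begin{equation}\label{eq.g}
g(z)\text{ is a $G$-element of }N_F\iff g(F(X,Y))=G(g(X),g(Y)).
\end{equation}
In particular, $F\cong G$ implies $Q_F\cong Q_G$.

When $G=\Gm$, we can regard $1+\gamma$ as a linear form $\zeta$ on $Q_F$, with $\zeta(x_n)=c_n$. Then \eqref{eq.Gelement} in degrees $\leq n$ says that $\zeta$ is multiplicative on products of degree $\leq n$. So Hopf morphisms $\NSym\to N_F$ correspond to characters of $Q_F$, as in \cite{ABS06}.

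\begin{lemma}\label{lem.adjust}
Let $\varphi:N_G\to N_F$ be $n$-Hopf.
\begin{enumerate}
\item[\textbf{(a)}] If $n\geq1$, we can add any element of $n\kk$ to $c_n(\varphi)$ by changing only $\varphi(z_n)$, in such a way that $\varphi$ remains $n$-Hopf.
\item[\textbf{(b)}] If $G=\Gm$ and $Q_F$ is a polynomial ring on homogeneous generators, then some Hopf morphism agrees with $\varphi$ in degrees $\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} We use the Dynkin operator (cf.\ \cite{PR02}). Let $S$ be the antipode of $N_F$, let $E$ multiply each homogeneous element by its degree, and put $\pi(y)=\sum S(y_{(1)})E(y_{(2)})$. Since $N_F$ is cocommutative and $E$ is a coderivation,
\[
\Delta\pi(y)=\sum(Sy_{(1)}\otimes Sy_{(2)})(Ey_{(3)}\otimes y_{(4)}+y_{(3)}\otimes Ey_{(4)})=\pi(y)\otimes1+1\otimes\pi(y).
\]
So $\pi(z_n)$ is primitive, and it equals $nz_n$ plus longer words. Adding a multiple of it to $\varphi(z_n)$ preserves \eqref{eq.Gelement} in degrees $\leq n$.

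\textbf{(b)} Take the character that agrees with $\zeta$ on the polynomial generators.
\end{proof}

\subsection{The Frobenius map}

For $m\geq1$, define an algebra endomorphism $\rho_m$ of $N$ by $\rho_m(z_{mn})=z_n$, and $\rho_m(z_i)=0$ if $m\nmid i$. It sends degree $mn$ to degree $n$, kills all other degrees, and fixes $z$. Therefore it commutes with the coproduct of every $N_F$.

Let $\Delta^{(m)}:N_F\to N_F^{\otimes m}$ be the iterated coproduct, and let $y^{(i)}$ denote $y$ placed in the $i$-th tensor factor. Let $\diag:N^{\otimes m}\to N$ be the linear map that sends $z_\alpha^{\otimes m}$ to $z_\alpha$ and all other tensor products of words to $0$. For any series $C$ in $m$ variables,
\begin{equation}\label{eq.diag}
\diag C(z^{(1)},\ldots,z^{(m)})=\sum_i\big(\text{coefficient of }(X_1\cdots X_m)^i\text{ in }C\big)\,z^i .
\end{equation}
Put $V_m=V^F_m=\diag\circ\Delta^{(m)}$. By duality,
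\begin{equation}\label{eq.Vdual}
\langle V_my,x_\alpha\rangle=\langle y,x_\alpha^m\rangle .
\end{equation}

\begin{lemma}\label{lem.frob}
Assume that $p\kk=0$, and let $m$ be a power of $p$.
\begin{enumerate}
\item[\textbf{(a)}] We have $[m]_F(X)=f_m(X^m)$ for a series $f_m=f_m^F$, and $V_m=\Psi_{f_m}\circ\rho_m$.
\item[\textbf{(b)}] We have $x_n^p=v_px_{pn}$ in $Q_F$.
\item[\textbf{(c)}] If $\gamma$ is a $G$-element of $N_F$, then $V_m^F(\gamma)=f_m^G(\gamma^{[m]})$, where $\gamma^{[m]}$ is obtained by raising each coefficient of $\gamma$ to the $m$-th power.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} The coproduct of $x_\alpha^m$ is the sum of $x_\beta^m\otimes x_{\beta'}^m$ over all factorizations $\alpha=\beta\beta'$. By \eqref{eq.Vdual}, the map $V_m$ is therefore an algebra homomorphism. It sends degree $mn$ to degree $n$ and kills all other degrees. By \eqref{eq.diag}, we have $V_m(z)=f_m(z)$, where the $i$-th coefficient of $f_m$ is that of $(X_1\cdots X_m)^i$ in $F^{(m)}$. This gives $V_m=\Psi_{f_m}\rho_m$. The series $F^{(m)}$ is invariant under cyclic shifts of its variables, and the orbit of each remaining monomial has size divisible by $p$. Setting all $X_i=X$ gives $[m]_F(X)=f_m(X^m)$.

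\textbf{(b)} By \textbf{(a)}, the coefficient of $z_n$ in $V_p(z_\beta)$ is $v_p$ for $\beta=(pn)$ and $0$ otherwise. Now use \eqref{eq.Vdual}.

\textbf{(c)} Let $\varphi:z\mapsto\gamma$, and write $\varphi(z_\beta)=\sum_\alpha A_{\beta\alpha}z_\alpha$. The dual algebra homomorphism $Q_F\to Q_G$ sends $x_\alpha^m$ to $\sum_\beta A_{\beta\alpha}^mx_\beta^m$. By \eqref{eq.Vdual}, this means $V_m^F\varphi=\varphi^{[m]}V_m^G$, where $\varphi^{[m]}$ is the morphism $z\mapsto\gamma^{[m]}$. Evaluate at $z$.
\end{proof}

\begin{lemma}\label{lem.image}
Let $\kk$ be a field of characteristic $p$, and let $F$ have finite height $h$. Put $m=p^s$ and $e=p^{s(h-1)}$. Call a composition \emph{$e$-large} if all its entries are $\geq e$.
\begin{enumerate}
\item[\textbf{(a)}] The series $f_m$ is a series in $X^e$, and its coefficient $v$ of $X^e$ is nonzero.
\item[\textbf{(b)}] If $\alpha$ is not $e$-large, then $\Psi_{f_m}(z_\alpha)=0$. If it is, then
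\[
\Psi_{f_m}(z_\alpha)=v^{\ell(\alpha)}B_\alpha+(\text{longer words}),\qquad B_\alpha:=\prod_{i}(z^e)_{\alpha_i}.
\]
Here $B_\alpha$ is a nonempty sum of words of length $e\,\ell(\alpha)$, and different $B_\alpha$ have no word in common.
\item[\textbf{(c)}] The $m$-th powers of the degree $n$ elements of $Q_F$ span a space whose dimension is the number of $e$-large compositions of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \textbf{(a)} follows from (F2) by composing $[p]_F$ with itself. Part \textbf{(b)} follows from \textbf{(a)}, because a word in $B_\alpha$ determines $\alpha$ as its sequence of sums over consecutive blocks of length $e$. By \eqref{eq.Vdual}, the dimension in \textbf{(c)} is the rank of $V_m$ on degree $mn$, and \textbf{(b)} computes this rank.
\end{proof}

If $F$ has height $\infty$, then $V_p$ vanishes in positive degrees. Together with \textbf{(c)}, this yields:

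\begin{corollary}\label{cor.height}
Over a field of characteristic $p$, the graded algebra $Q_F$ determines the height $h$ of $F$. Indeed, $p^{h-1}$ is the least positive degree of a homogeneous element with nonzero $p$-th power.
\end{corollary}

\section{The product rule}\label{sec.product}

\begin{theorem}\label{thm.product}
Let $F$ be a law over any commutative ring $\kk$. The following are equivalent:
\begin{enumerate}
\item[\textbf{(i)}] The law $F$ is ordinary.
\item[\textbf{(ii)}] The algebra $Q_F$ is a polynomial ring over $\kk$ on homogeneous generators.
\item[\textbf{(iii)}] The algebra $\QSym$ has a basis that multiplies by \eqref{eq.rule} and whose $\alpha$-th element is homogeneous of degree $|\alpha|$.
\item[\textbf{(iv)}] The algebra $\QSym$ has a basis that multiplies by \eqref{eq.rule}.
\end{enumerate}
\end{theorem}

We prepare the proof with three lemmas. Define integers $L_n$ by
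\[
\prod_{n\geq1}(1-T^n)^{-L_n}=\frac{1-T}{1-2T}.
\]
The right side is the Hilbert series of $Q_F$. So in case \textbf{(ii)} there are exactly $L_n$ generators of degree $n$, provided that $\kk\neq0$. Let $P_n$ be the degree $n$ component of $Q_F^+/(Q_F^+)^2$, where $Q_F^+$ is the augmentation ideal. We note that
\begin{equation}\label{eq.gen}
\text{if each $P_n$ is generated by $L_n$ elements, then \textbf{(ii)} holds.}
\end{equation}
Indeed, lifting these generators gives a graded surjection from a polynomial ring onto $Q_F$. In each degree it is a surjection between free modules of the same finite rank, hence a bijection.

We also need Borel's theorem \cite[\S 7]{MM65}, applied with doubled degrees. It says that a connected graded commutative Hopf algebra of finite type over a perfect field $K$ is, as a graded algebra, a tensor product of algebras $K[y]$ and, in characteristic $p$, algebras $K[y]/(y^{p^j})$.

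\begin{lemma}\label{lem.local}
If $\kk$ is local and $F$ is ordinary, then \textbf{(ii)} holds.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of the residue field. If $K$ has characteristic $p$, then $F$ has height $1$ over $K$. By Lemma \ref{lem.image}\textbf{(c)} with $e=1$, no nonzero homogeneous element of $Q_F\otimes K$ then has zero $p$-th power. So in every characteristic, Borel's theorem shows that $Q_F\otimes K$ is a polynomial ring. Hence $P_n\otimes K$ has dimension $L_n$. Apply Nakayama's lemma and \eqref{eq.gen}.
\end{proof}

We say that $\kk$ \emph{lifts units} if $\kk^\times\to(\kk/n\kk)^\times$ is surjective for every $n\geq1$. Local rings and $\QQ$-algebras lift units. So do rings of positive characteristic, since these are finite products of rings in which each ideal $n\kk$ is nilpotent or the whole ring.

\begin{lemma}\label{lem.units}
If $\kk$ lifts units and \textbf{(ii)} holds, then $Q_F\cong\QSym$.
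\end{lemma}

\begin{proof}
Suppose that we have a Hopf morphism $\NSym\to N_F$ whose multipliers $c_1,\ldots,c_{n-1}$ are units. (For $n=1$, take $z\mapsto0$.) Let $p\mid n$. Applying the corresponding character to Lemma \ref{lem.frob}\textbf{(b)} gives $c_{n/p}^p\equiv v_pc_n\pmod{p\kk}$. So $c_n$ is invertible modulo each prime divisor of $n$, hence modulo $n$. It is therefore congruent modulo $n\kk$ to a unit. By the two parts of Lemma \ref{lem.adjust}, there is a Hopf morphism that agrees with the given one in degrees $<n$ and whose $n$-th multiplier is a unit. The limit of this process is a Hopf isomorphism.
\end{proof}

\begin{lemma}\label{lem.cover}
Every ordinary law $F$ over $\kk$ is the image of an ordinary law $F'$ under a surjection $\kk'\to\kk$, where $\kk'$ is an integral domain of characteristic $0$.
\end{lemma}

\begin{proof}
By (F1), the law $F$ lifts to a law $F'$ over a polynomial ring over $\ZZ$ that surjects onto $\kk$. Adjoin two new variables $Y_p,W_p$ for each prime $p$, and put $s_p=v_p(F')Y_p+pW_p$. Since $F$ is ordinary, the surjection extends so that each $s_p$ maps to $1$. Invert all $s_p$.
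\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.product}.]
\textbf{(i)}$\Rightarrow$\textbf{(ii)}. By Lemma \ref{lem.cover}, we may assume that $\kk$ is a domain of characteristic $0$. The module $P_n$ is finitely presented, and by Lemma \ref{lem.local} it is locally free of rank $L_n$. So it is projective. Its dual is the module $\Pi$ of primitive elements of degree $n$ in $N_F$. In view of \eqref{eq.gen}, it suffices to prove that $\Pi$ is free.

List the words of degree $n$ as $w_1,w_2,\ldots$ in order of nondecreasing length. Let $\Pi_i$ consist of the elements of $\Pi$ that involve none of $w_1,\ldots,w_{i-1}$. The coefficient of $w_i$ identifies $\Pi_i/\Pi_{i+1}$ with an ideal $J_i(F,\kk)$ of $\kk$. This ideal commutes with flat base change, since $\Pi_i$ is the kernel of a map between finite free modules. By \eqref{eq.triangular}, it is unchanged by Hopf isomorphisms.

Write $J_i(\Gm,\ZZ)=g_i\ZZ$, and let $\mm$ be a maximal ideal of $\kk$. Lemmas \ref{lem.local} and \ref{lem.units} give $N_F\cong\NSym$ over $\kk_\mm$, and $\kk_\mm$ is flat over both $\kk$ and $\ZZ$. Hence
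\[
J_i(F,\kk)\,\kk_\mm=J_i(F,\kk_\mm)=J_i(\Gm,\kk_\mm)=g_i\kk_\mm .
\]
As this holds for all $\mm$, we get $J_i(F,\kk)=g_i\kk$, which is free of rank $0$ or $1$. Thus $\Pi$ has a finite filtration with free quotients, and is free.

\textbf{(i)}$\Rightarrow$\textbf{(iii)}. By what we have just shown, both $Q_F$ and $Q_{\Gm}=\QSym$ are polynomial rings with $L_n$ generators of degree $n$. So they are isomorphic as graded algebras.

The implication \textbf{(iii)}$\Rightarrow$\textbf{(iv)} is clear. Finally, each of \textbf{(ii)} and \textbf{(iv)} implies that $Q_F$ is a polynomial ring. If $F$ is not ordinary, some maximal ideal $\mm$ contains both $p$ and $v_p$ for some $p$. Then $x_1^p=0$ in $Q_F/\mm Q_F$ by Lemma \ref{lem.frob}\textbf{(b)}, which is impossible in a polynomial ring over a field.
\end{proof}

\section{The product and the coproduct together}\label{sec.hopf}

By Theorem \ref{thm.product}, we can have $Q_F\cong\QSym$ only if $F$ is ordinary. The next theorem gives the exact additional condition.

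\begin{theorem}\label{thm.hopf}
Let $F$ be an ordinary law over any commutative ring $\kk$.
\begin{enumerate}
\item[\textbf{(a)}] If $\kk$ lifts units, then $Q_F\cong\QSym$.
\item[\textbf{(b)}] Let $\kk'\to\kk$ be any surjection from a torsion-free ring, and let $F'$ be an ordinary law over $\kk'$ that lifts $F$. (These exist by Lemma \ref{lem.cover}; for torsion-free $\kk$ we may take $\kk'=\kk$.) Write $\log_{F'}=\sum_j\omega_jX^j/j$. Then $Q_F\cong\QSym$ if and only if there are $c_1,c_2,\ldots\in\kk'$, with invertible images in $\kk$, such that
\begin{equation}\label{eq.integral}
\exp\Big(\sum_{j\geq1}\frac{\omega_j\,c_{jm}}{j}\,t^j\Big)\in\kk'[[t]]\qquad\text{for every }m\geq1 .
\end{equation}
\end{enumerate}
\end{theorem}

A sequence $(w_j)_{j\geq1}$ in a torsion-free ring $\kk$ is called a \emph{ghost sequence} if $\exp(\sum_jw_jt^j/j)\in\kk[[t]]$. We recall three standard properties from the theory of Witt vectors.

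\begin{lemma}\label{lem.ghost}
Let $(w_j)$ be a ghost sequence.
\begin{enumerate}
\item[\textbf{(a)}] We have $w_{p^s}\equiv w_1^{p^s}\pmod{p\kk}$.
\item[\textbf{(b)}] If a ghost sequence $(w'_i)$ agrees with $(w_i)$ for $i<j$, then $w_j-w_j'\in j\kk$.
\item[\textbf{(c)}] If $\kk=\ZZ_p$, then $w_{pj}\equiv w_j\pmod{pj\ZZ_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the series as $\prod_i(1-y_it^i)^{-1}$ with $y_i\in\kk$. Then $w_j=\sum_{i\mid j}i\,y_i^{j/i}$, which gives \textbf{(a)} and \textbf{(b)}. For \textbf{(c)}, use in addition that $y^{pk}\equiv y^k\pmod{pk\ZZ_p}$ for $y\in\ZZ_p$, and that $i\in pj\ZZ_p$ when $i$ divides $pj$ but not $j$.
\end{proof}

\begin{proposition}\label{prop.mult}
Let $\kk$ be torsion-free, and let $F$ be ordinary. A sequence $(c_n)$ is the sequence of multipliers of a Hopf morphism $\NSym\to N_F$ if and only if $(\omega_jc_{jm})_{j\geq1}$ is a ghost sequence for every $m\geq1$.
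\end{proposition}

\begin{proof}
Fix $m$, and let $(m^j)$ be the composition with $j$ entries equal to $m$. The first step is an identity of a type known from \cite{HI17,Kei22,BNT22}.

\begin{quote}
\textit{Claim 1:} Over $\kk\otimes\QQ$, we have
\[
\sum_{j\geq0}x_{(m^j)}t^j=\exp\Big(\sum_{j\geq1}\frac{\omega_j}{j}x_{jm}t^j\Big).
\]
\end{quote}

Both sides are grouplike, so both define algebra homomorphisms $N_F\otimes\QQ\to(\kk\otimes\QQ)[[t]]$. The components $\Lambda_n$ of $\log_F(z)$ generate $N_F\otimes\QQ$, so it suffices to compare the values on them. The left side sends $z_m$ to $t$ and the other $z_n$ to $0$. It therefore sends $\Lambda_{jm}$ to $\omega_jt^j/j$ and the other $\Lambda_n$ to $0$. The right side does the same, because $\Lambda_n$ is primitive, hence vanishes on $1$ and on $(Q_F^+)^2$, and because $\langle\Lambda_n,x_n\rangle=1$. This proves Claim 1.

Applying a character to Claim 1 proves the ``only if'' part.

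\begin{quote}
\textit{Claim 2:} Each $\omega_{p^s}$ is invertible modulo $p\kk$.
\end{quote}

Let $\mm$ be a maximal ideal containing $p$. By Lemmas \ref{lem.local} and \ref{lem.units}, there is a Hopf morphism over $\kk_\mm$ whose multipliers $d_n$ are units. The ``only if'' part and Lemma \ref{lem.ghost}\textbf{(a)} give $\omega_{p^s}d_{p^s}\equiv d_1^{p^s}\pmod{p\kk_\mm}$. So $\omega_{p^s}\notin\mm$, and Claim 2 follows.

For the ``if'' part, suppose that we have a Hopf morphism whose multipliers satisfy $c'_i=c_i$ for $i<n$. Let $p\mid n$, let $j$ be the largest power of $p$ dividing $n$, and put $m=n/j$. The ghost sequences $(\omega_ic_{im})_i$ and $(\omega_ic'_{im})_i$ agree for $i<j$. Hence $\omega_j(c_n-c_n')\in j\kk$, and so $c_n-c'_n\in j\kk$ by Claim 2. As $p$ was arbitrary, $c_n-c_n'\in n\kk$. By Theorem \ref{thm.product} and Lemma \ref{lem.adjust}, there is a Hopf morphism that agrees with the given one in degrees $<n$ and has $n$-th multiplier $c_n$. Pass to the limit.
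\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hopf}.]
Part \textbf{(a)} follows from Theorem \ref{thm.product} and Lemma \ref{lem.units}. For \textbf{(b)}, recall that $Q_F\cong\QSym$ if and only if $Q_F$ has a character that sends each $x_n$ to a unit. Since $Q_{F'}$ is a polynomial ring over $\kk'$, every character of $Q_F$ lifts to a character of $Q_{F'}$. Now apply Proposition \ref{prop.mult} to $F'$.
\end{proof}

\section{Rigidity in higher heights}\label{sec.rigid}

\subsection{Recovering the law}

Over a local ring, all ordinary laws give the same Hopf algebra. In finite heights above $1$, nonisomorphic laws never do, at least when the ring is complete.

\begin{theorem}\label{thm.rigid}
Let $\kk$ be a local ring with maximal ideal $\mm$, such that $\kk=\varprojlim\kk/\mm^j$ and $K=\kk/\mm$ has characteristic $p$. Let $F$ be a law over $\kk$ whose height $h$ over $K$ satisfies $2\leq h<\infty$. Then, for every law $G$ over $\kk$,
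\[
Q_F\cong Q_G\iff F\cong G .
\]
\end{theorem}

For $\lambda\in\kk^\times$, let $\tau_\lambda$ be the Hopf automorphism $z_n\mapsto\lambda^nz_n$ of $N_F$. Note that $\rho_m\tau_\lambda=\tau_{\lambda^m}\rho_m$, and that $\rho_m$ and $\tau_\lambda$ send $G$-elements to $G$-elements. Call an element \emph{standard} if it has the form $g(\tau_\lambda z)$, where $g\in X\kk[[X]]$ and both $g'(0)$ and $\lambda$ are units. By \eqref{eq.g}, a standard $G$-element of $N_F$ yields an isomorphism $g:F\to G$.

The proof of Theorem \ref{thm.rigid} has two steps. Over the residue field, every isomorphism is standard. Over $\kk$, each application of $\rho_{p^h}$ makes it standard to one more order.

\begin{proposition}\label{prop.standard}
Let $\kk$ be a field of characteristic $p$, and let $F$ have height $h$ with $2\leq h<\infty$. If $\varphi:N_G\to N_F$ is a Hopf isomorphism, then $\gamma=\varphi(z)$ is standard.
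\end{proposition}

\begin{proof}
By Corollary \ref{cor.height}, the law $G$ also has height $h$. Let $m=p^s$ and $e=p^{s(h-1)}$ with $s\geq1$. Since $h\geq2$, we have $e\geq2$, and $e$ can be made as large as we like.

\begin{quote}
\textit{Claim 1:} In each degree $n<2e$, the component of $(\gamma^{[m]})^e$ is a scalar multiple of $(z^e)_n$.
\end{quote}

Indeed, Lemma \ref{lem.frob} gives $f^G_m(\gamma^{[m]})=\Psi_{f_m^F}(\rho_m\gamma)$. By Lemma \ref{lem.image}\textbf{(a)}, the left side agrees in degrees $<2e$ with a nonzero multiple of $(\gamma^{[m]})^e$. A composition of $n<2e$ with more than one entry is not $e$-large. So the degree $n$ component of the right side is a multiple of $\Psi_{f_m^F}(z_n)$, and thus of $(z^e)_n$. This proves Claim 1.

Let $i<e$. The compositions $(i,2,1,\ldots,1)$ and $(i+1,1,1,\ldots,1)$ of length $e$ both have size $i+e<2e$. By Claim 1, their words have equal coefficients in $(\gamma^{[m]})^e$. Thus $(c_ic_2c_1^{e-2})^m=(c_{i+1}c_1^{e-1})^m$, where $c_n$ are the multipliers of $\gamma$. Hence $c_{i+1}=\lambda c_i$ with $\lambda=c_2/c_1$, and this holds for all $i$ because $e$ is arbitrary. After replacing $\gamma$ by $\tau_\lambda^{-1}\gamma$, we may assume that all $c_n$ equal one scalar $c\neq0$.

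Let $g$ be the series whose $i$-th coefficient is the coefficient of $z_1^i$ in $\gamma$.

\begin{quote}
\textit{Claim 2:} We have $\gamma=g(z)$.
\end{quote}

Suppose not. Let $w$ be the lowest nonzero component of $\gamma-g(z)$, and let $n$ be its degree. Neither $z_1^n$ nor $z_n$ occurs in $w$, and so $n\geq2$. Choose $e\geq n$. Since $e$ is a power of $p$, the element $(g(z)^{[m]})^e$ agrees with $c^{me}z^e$ in degrees $<2e$. Therefore the component of $(\gamma^{[m]})^e$ in degree $n+e-1<2e$ is
\[
c^{me}(z^e)_{n+e-1}+c^{m(e-1)}\Sigma,\qquad\text{where }\Sigma=\sum_{i=0}^{e-1}z_1^i\,w^{[m]}\,z_1^{e-1-i}.
\]
By Claim 1, the sum $\Sigma$ is a multiple of $(z^e)_{n+e-1}$. But all its words have length $>e$, so $\Sigma=0$. Now take a word $W$ of $w$ that begins with as few letters $z_1$ as possible. Since $W$ is not a power of $z_1$, the word $Wz_1^{e-1}$ occurs in the addend $i=0$ of $\Sigma$ and in no other addend. This contradiction proves Claim 2, and with it the proposition.
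\end{proof}

\begin{lemma}\label{lem.contract}
Let $\kk$ and $F$ be as in Theorem \ref{thm.rigid}, and let $j\geq1$. Let $\gamma$ be a $G$-element of $N_F$ that is congruent modulo $\mm^j$ to a standard element $g(\tau_\lambda z)$. Then there is a series $\widetilde g\equiv g\pmod{\mm^j}$ without constant term such that
\[
\rho_{p^h}\gamma\equiv\widetilde g\big(\tau_{\lambda^{p^h}}z\big)\pmod{\mm^{j+1}} .
\]
\end{lemma}

\begin{proof}
We may assume that $\mm^{j+1}=0$. Put $I=\mm^j$, so that $\mm I=0$. In particular, $I^2=0$ and $pI=0$. Replace $\gamma$ by $g^{-1}(\tau_\lambda^{-1}\gamma)$, and $G$ by $g^{-1}(G(g(X),g(Y)))$. This reduces us to the case $g=X$ and $\lambda=1$. Thus $\gamma=z+\theta$, where $\theta$ has coefficients in $I$. By \eqref{eq.g}, we have $G\equiv F\pmod I$. So $C=G^{(p)}-F^{(p)}$ has coefficients in $I$.

We have $\Delta^{(p)}\gamma=G^{(p)}(\gamma^{(1)},\ldots,\gamma^{(p)})$ and $\Delta^{(p)}z=F^{(p)}(z^{(1)},\ldots,z^{(p)})$. Subtracting and using $I^2=0$, we obtain
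\[
\Delta^{(p)}\theta=C(z^{(1)},\ldots,z^{(p)})+T_1+\cdots+T_p ,
\]
where $T_i$ is the change in $F^{(p)}(z^{(1)},\ldots,z^{(p)})$ caused by replacing the single argument $z^{(i)}$ by $\gamma^{(i)}$. The $T_i$ differ only by permutations of the tensor factors, and have coefficients in $I$. Hence $\diag(T_1+\cdots+T_p)=p\diag T_1=0$. By \eqref{eq.diag}, it follows that $V_p\theta$ is a power series in $z$ with coefficients in $I$.

Since $I$ is a $K$-vector space, we may compute $V_p\theta$ using the reduction of $F$ to $K$. Let $f=f_p$ be the series of Lemma \ref{lem.frob} for this reduction. Put $\theta'=\rho_p\theta$ and $e=p^{h-1}$. We have shown that $\Psi_f(\theta')$ is a power series in $z$.

\begin{quote}
\textit{Claim 1:} For $e$-large $\alpha$, the coefficient $\theta'_\alpha$ of $z_\alpha$ in $\theta'$ depends only on $\ell(\alpha)$.
\end{quote}

Assume that this holds for the lengths $i<\ell$, with common values $\kappa_i\in I$. The element $\theta''=\theta'-\sum_{i<\ell}\kappa_iz^i$ contains no $e$-large word of length $<\ell$, and $\Psi_f(\theta'')$ is again a power series in $z$. By Lemma \ref{lem.image}\textbf{(b)}, the part of $\Psi_f(\theta'')$ made of words of length $e\ell$ is $v^\ell\sum_\alpha\theta'_\alpha B_\alpha$, summed over all $e$-large $\alpha$ of length $\ell$. In a power series in $z$, all words of a given length have the same coefficient. So these $\theta'_\alpha$ are all equal, and Claim 1 follows by induction.

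Put $\kappa(X)=\sum_{i\geq1}\kappa_iX^i$. Then $\theta'-\kappa(z)$ contains no $e$-large word, and is therefore killed by $\rho_e$. Hence $\rho_{p^h}\gamma=z+\rho_e\theta'=z+\kappa(z)$. Undoing the initial reduction gives the lemma with $\widetilde g(X)=g(X+\kappa(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigid}.]
The direction $\Leftarrow$ follows from \eqref{eq.g}. Conversely, let $\gamma$ be the image of $z$ under a Hopf isomorphism $N_G\to N_F$. By Proposition \ref{prop.standard}, it is standard modulo $\mm$. Applying Lemma \ref{lem.contract} repeatedly, we obtain series $g_j$ and units $\lambda_j$ with
\begin{equation}\label{eq.limit}
\rho_{p^{h(j-1)}}\gamma\equiv g_j(\tau_{\lambda_j}z)\pmod{\mm^j},\qquad g_{j+1}\equiv g_j\pmod{\mm^j}.
\end{equation}
By \eqref{eq.g}, each $g_j$ is an isomorphism $F\to G$ modulo $\mm^j$. Their limit is an isomorphism over $\kk$.
\end{proof}

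\subsection{The classification over a field}

\begin{theorem}\label{thm.fields}
Let $F$ and $G$ be laws over a field $\kk$. In characteristic $0$, we have $Q_F\cong\QSym$. In characteristic $p$, let $h$ be the height of $F$. Then:
\begin{enumerate}
\item[\textbf{(a)}] If $h=1$, then $Q_F\cong\QSym$. If $h=\infty$, then $Q_F$ is isomorphic to the shuffle Hopf algebra. In both cases, $Q_F\cong Q_G$ if and only if $G$ has height $h$.
\item[\textbf{(b)}] If $2\leq h<\infty$, then $Q_F\cong Q_G$ if and only if $F\cong G$.
\item[\textbf{(c)}] If $\kk$ is perfect, then $Q_F$ and $Q_G$ are isomorphic as graded algebras if and only if $G$ has height $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Everything except the ``if'' part of \textbf{(c)} follows from Theorem \ref{thm.hopf}\textbf{(a)}, (F2), Corollary \ref{cor.height} and Theorem \ref{thm.rigid}. For that part, we may assume that $h<\infty$. In a Borel decomposition of $Q_F$, let $n_{i,j}$ count the factors $\kk[y]/(y^{p^j})$ with $\deg y=i$, where $j=\infty$ stands for $\kk[y]$. For $s\geq0$, the span of all $p^s$-th powers, with degrees divided by $p^s$, has Hilbert series
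\[
\prod_{i\geq1}\ \prod_{j>s}\left(\frac{1-T^{ip^{j-s}}}{1-T^i}\right)^{n_{i,j}},
\]
where the numerator is $1$ for $j=\infty$. By Lemma \ref{lem.image}\textbf{(c)}, this series depends only on $s$ and $h$. The exponent of $(1-T^i)^{-1}$ in it is $\sum_{j>s}n_{i,j}$, minus terms $n_{i',j}$ with $i'<i$. By induction on $i$, all these sums, and hence all $n_{i,j}$, depend only on $h$.
\end{proof}

\section{The classification over the integers}\label{sec.Z}

For a law $F$ over $\ZZ$, let $h_p(F)$ be its height modulo $p$.

\begin{theorem}\label{thm.Z}
Let $F$ and $G$ be laws over $\ZZ$.
\begin{enumerate}
\item[\textbf{(a)}] Suppose that $h_p(F)\in\{1,\infty\}$ for all $p$. Then $Q_F\cong Q_G$ if and only if $h_p(F)=h_p(G)$ for all $p$, and $u_p(F)=\pm u_p(G)$ whenever this height is $1$. The sign may depend on $p$.
\item[\textbf{(b)}] Suppose that $2\leq h_p(F)<\infty$ for at least one $p$. Then $Q_F\cong Q_G$ if and only if $F\cong G$ over $\ZZ$.
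\end{enumerate}
\end{theorem}

We first describe what happens at a prime of height $1$.

\begin{lemma}\label{lem.Zp}
Let $F$ and $G$ be laws of height $1$ over $\ZZ_p$.
\begin{enumerate}
\item[\textbf{(a)}] The multipliers of any Hopf morphism $\varphi:N_G\to N_F$ satisfy
\begin{equation}\label{eq.cong}
u_p(F)\,c_{pn}\equiv u_p(G)\,c_n\pmod{pn\ZZ_p}\qquad\text{for all }n\geq1 .
\end{equation}
\item[\textbf{(b)}] Any $n$-Hopf morphism $\varphi:N_G\to N_F$ agrees in degrees $\leq n$ with a Hopf morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Both laws are ordinary. By Theorem \ref{thm.hopf}\textbf{(a)}, there is a Hopf isomorphism $\iota:\NSym\to N_G$.

\textbf{(a)} First let $G=\Gm$, so that $u_p(G)=1$. Let $j$ be the largest power of $p$ dividing $n$. Proposition \ref{prop.mult} (with $m=n/j$) and Lemma \ref{lem.ghost}\textbf{(c)} give $\omega_{pj}c_{pn}\equiv\omega_jc_n\pmod{pj\ZZ_p}$. By (F4), we have $\omega_{pj}\equiv u_p(F)\omega_j$ to the same modulus, and $\omega_j$ is a unit. This proves \eqref{eq.cong} for $G=\Gm$.

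In general, let $d_n$ be the multipliers of $\iota$. The special case, applied to $\iota$ and to $\varphi\iota$, gives $u_p(G)d_{pn}\equiv d_n$ and $u_p(F)c_{pn}d_{pn}\equiv c_nd_n$ modulo $pn\ZZ_p$. Since $d_{pn}$ is a unit, \eqref{eq.cong} follows.

\textbf{(b)} Apply Lemma \ref{lem.adjust}\textbf{(b)} to $\varphi\iota$, and compose the result with $\iota^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Z}.]
Let $\varphi:N_G\to N_F$ be a Hopf isomorphism. Its multipliers $c_n$ are $\pm1$. By Corollary \ref{cor.height}, we have $h_p(F)=h_p(G)$ for all $p$. If this height is $1$, then \eqref{eq.cong} for $n=p^s$, with $s$ arbitrarily large, gives $u_p(F)=\pm u_p(G)$. This proves the ``only if'' part of \textbf{(a)}.

Now suppose that $h=h_l(F)$ is finite and $\geq2$ for a prime $l$. Put $M=l^h$. Over $\ZZ_l$, the case $j=2$ of \eqref{eq.limit} gives units $c,\lambda$ with $c_{Mn}\equiv c\lambda^n\pmod{l^2}$ for all $n$. Then $\lambda\equiv\pm1$, so that $c_{2Mn}\equiv c\pmod{l^2}$. Since $l^2\geq4$, the sign $c_{2Mn}$ does not depend on $n$. For a prime $p$ of height $1$, we take $n=2Mp^s$ in \eqref{eq.cong} and let $s$ grow. We obtain $u_p(F)=u_p(G)$.

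It follows that $F\cong G$ over every $\ZZ_p$: use (F4) in heights $1$ and $\infty$, and Theorem \ref{thm.rigid} in all other heights. After composing with an automorphism of $G$, we may assume that this isomorphism has linear coefficient $1$. It then equals $\log_G^{-1}\circ\log_F$. This series has rational coefficients that lie in every $\ZZ_p$, so it is an isomorphism over $\ZZ$. This proves \textbf{(b)}, whose ``if'' part follows from \eqref{eq.g}.

It remains to prove the ``if'' part of \textbf{(a)}. Let $n\mapsto\sigma_n\in\{\pm1\}$ be the completely multiplicative function with $\sigma_p=u_p(G)/u_p(F)$ for primes of height $1$, and $\sigma_p=1$ for the other primes. We construct a Hopf morphism $\varphi:N_G\to N_F$ with multipliers $\sigma_n$, one degree at a time; it will be an isomorphism.

Suppose that $\varphi$ is $(n-1)$-Hopf and has multipliers $\sigma_i$ for $i<n$. We want to choose $\varphi(z_n)$ so that $\varphi$ becomes $n$-Hopf with $c_n(\varphi)=\sigma_n$. This is a finite system of inhomogeneous linear equations over $\ZZ$ for the coefficients of $\varphi(z_n)$. By the Smith normal form, it is enough to solve it over each $\ZZ_p$.

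\textit{Case 1: The height at $p$ is $\infty$.} By (F4), the logarithms identify both $N_F$ and $N_G$ with $N_{\Ga}$ over $\ZZ_p$, by Hopf isomorphisms whose multipliers are all $1$. So we may assume that $F=G=\Ga$. Then $z_n$ is primitive, and $\varphi(z_n)=\sigma_nz_n$ is a solution.

\textit{Case 2: The height at $p$ is $1$.} By Lemma \ref{lem.Zp}\textbf{(b)}, some Hopf morphism $\psi$ over $\ZZ_p$ agrees with $\varphi$ in degrees $<n$. We claim that $c_n(\psi)\equiv\sigma_n\pmod{n\ZZ_p}$. This is trivial if $p\nmid n$. If $p\mid n$, it follows from \eqref{eq.cong}, because $u_p(G)\sigma_{n/p}=u_p(F)\sigma_n$. Lemma \ref{lem.adjust}\textbf{(a)} now provides a solution.
\end{proof}

\section{Applications to the stufufuffle product}\label{sec.app}

\begin{convention}
In this section, $a,b\in\kk$ and $D=a^2-4b$.
\end{convention}

\subsection{Stufufuffle bases}

\begin{theorem}\label{thm.stuf}
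Let $\kk$ be any commutative ring.
\begin{enumerate}
\item[\textbf{(a)}] The algebra $\QSym$ has a basis that multiplies by the stufufuffle product with parameters $a,b$ if and only if $D$ is invertible in $\kk/p\kk$ for every prime $p$. In this case the basis can be chosen homogeneous, and $Q_{a,b}$ is a polynomial ring.
\item[\textbf{(b)}] We have $Q_{a,b}\cong\QSym$ if $2D$ is invertible. The same is true if $\kk$ lifts units and the condition in \textbf{(a)} holds.
\item[\textbf{(c)}] Let $a,b$ be indeterminates and $\kk=\ZZ[a,b,D^{-1}]$. Then $Q_{a,b}$ and $\QSym$ are isomorphic as graded algebras and as graded coalgebras, but not as graded Hopf algebras.
\end{enumerate}
\end{theorem}

For instance, \textbf{(b)} applies to $a=b=1$ over $\FF_2$, and to the block shuffle $(a,b)=(0,-1)$ as well as $(a,b)=(0,1)$ over $\ZZ[1/2]$. In the first and third of these examples, no $q$ and $u$ as in \eqref{eq.GV} exist.

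\begin{lemma}\label{lem.Fab}
Let $F=F_{a,b}$.
\begin{enumerate}
\item[\textbf{(a)}] We have $v_p^2\equiv D^{p-1}\pmod{p\kk}$.
\item[\textbf{(b)}] Over a field of characteristic $p$, the height of $F$ is $1$ if $D\neq0$, and $\infty$ if $D=0$.
\item[\textbf{(c)}] If $\kk=\ZZ_p$ and $D$ is a unit, then $u_p(F)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin $\mu,\nu$ with $1+aX+bX^2=(1-\mu X)(1-\nu X)$, so that $D=(\mu-\nu)^2$. We have
\[
1-\mu F(X,Y)=\frac{(1-\mu X)(1-\mu Y)}{1-bXY},
\]
and likewise for $\nu$. So $H(X)=(1-\nu X)/(1-\mu X)=1+(\mu-\nu)X+\cdots$ satisfies $H(F(X,Y))=H(X)H(Y)$. When $\mu,\nu$ are indeterminates over $\ZZ$, taking logarithms gives
\begin{equation}\label{eq.omega}
\omega_j=\frac{\mu^j-\nu^j}{\mu-\nu}.
\end{equation}

\textbf{(a)} It suffices to work in $\FF_p[\mu,\nu]$, which contains the polynomial ring $\FF_p[a,b]$. Comparing coefficients of $X^p$ in $H([p]_F(X))=H(X)^p$ gives $v_p=(\mu-\nu)^{p-1}$.

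\textbf{(b)} The first case follows from \textbf{(a)}. If $D=0$, then $\mu=\nu$ in the algebraic closure, and $X/(1-\mu X)$ is an isomorphism $F\to\Ga$.

\textbf{(c)} The ring $R=\ZZ_p[\mu]$, taken inside $\overline{\QQ}_p$, is unramified over $\ZZ_p$. Its Frobenius automorphism $\operatorname{Fr}$ either fixes or swaps $\mu$ and $\nu$. From $\mu^p\equiv\operatorname{Fr}(\mu)\pmod{pR}$ we get $\mu^{pj}\equiv\operatorname{Fr}(\mu)^j\pmod{pjR}$, and likewise for $\nu$. As $\mu-\nu$ is a unit, \eqref{eq.omega} gives $\omega_{pj}\equiv\pm\omega_j\pmod{pj\ZZ_p}$, with a sign independent of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stuf}.]
Part \textbf{(a)} and the second sentence of \textbf{(b)} follow from Lemma \ref{lem.Fab}\textbf{(a)} and Theorems \ref{thm.product} and \ref{thm.hopf}\textbf{(a)}.

For the first sentence of \textbf{(b)}, we may take $\kk=\ZZ[1/2][a,b,D^{-1}]$ with indeterminates $a,b$. Let $o(n)$ be the largest odd divisor of $n$, and let $c_n$ be the unit $D^{(1+o(n))/2}$. We verify \eqref{eq.integral}. Fix $m$, and put $y=(\mu-\nu)^{o(m)}$ in the ring $\kk[\mu]$, which is free over $\kk$ with basis $1,\mu$. By \eqref{eq.omega}, we have $\omega_jc_{jm}=(\mu^j-\nu^j)y^{o(j)}$. So the series in \eqref{eq.integral} equals $A(\mu t)/A(\nu t)$, where
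\[
A(t)=\exp\Big(\sum_{j\geq1}\frac{y^{o(j)}}{j}t^j\Big)=\prod_{i\geq0}\left(\frac{1+yt^{2^i}}{1-yt^{2^i}}\right)^{1/2^{i+1}}.
\]
Since $2$ is invertible, $A(t)$ has coefficients in $\kk[\mu]$. Hence the series in \eqref{eq.integral} has coefficients in $\kk[\mu]\cap(\kk\otimes\QQ)=\kk$. Theorem \ref{thm.hopf}\textbf{(b)} applies.

\textbf{(c)} The algebras are isomorphic by \textbf{(a)}, and the coalgebras are the same. In $Q_{a,b}$ we have $x_1^2=2x_{(1,1)}+ax_2$. So a Hopf isomorphism would give units $c_1,c_2$ with $c_1^2\equiv ac_2\pmod{2\kk}$. But $D$ is irreducible in $\ZZ[a,b]$, so the units of $\kk$ are the elements $\pm D^i$. These reduce to even powers of $a$ in $\kk/2\kk=\FF_2[a^{\pm1},b]$, and the congruence is impossible.
\end{proof}

\subsection{The integral stufufuffle algebras}

\begin{theorem}\label{thm.stufZ}
Let $\kk=\ZZ$, and let $a,b,a',b'\in\ZZ$. The following are equivalent:
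\begin{enumerate}
\item[\textbf{(i)}] The graded Hopf algebras $Q_{a,b}$ and $Q_{a',b'}$ are isomorphic.
\item[\textbf{(ii)}] The rings $Q_{a,b}$ and $Q_{a',b'}$ are isomorphic.
\item[\textbf{(iii)}] The integers $a^2-4b$ and $a'^2-4b'$ are divisible by the same primes.
\end{enumerate}
In particular, $Q_{a,b}\cong\QSym$ if and only if $a^2-4b=1$.
\end{theorem}

\begin{proof}
Clearly \textbf{(i)} implies \textbf{(ii)}. The ring $Q_{a,b}\otimes\FF_p$ is a polynomial ring if $p\nmid D$, and satisfies $x_1^p=0$ if $p\mid D$. So \textbf{(ii)} implies \textbf{(iii)}. By Lemma \ref{lem.Fab} and Theorem \ref{thm.Z}\textbf{(a)}, condition \textbf{(iii)} implies \textbf{(i)}. For the last sentence, take $(a',b')=(1,0)$, and note that $a^2-4b\not\equiv-1\pmod4$.
\end{proof}

\begin{example}
For an integer $q\neq-1$, the functions $\eta^{(q)}_\alpha$ are linearly independent, and by \cite{GV23} their $\ZZ$-span is a copy of $Q_{q-1,-q}$. Here $D=(q+1)^2$. So two such lattices are isomorphic Hopf algebras if and only if the two values of $q+1$ have the same prime divisors. For example, $q=1$, $q=3$ and $q=7$ all give the block shuffle Hopf algebra over $\ZZ$.
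\end{example}

\begin{remark}
Theorems \ref{thm.product} and \ref{thm.hopf} settle the comparison with $\QSym$ over all commutative rings. We have not classified all the $Q_F$ over every ring. For instance, we do not know a criterion for $Q_F\cong Q_G$ over a ramified complete discrete valuation ring when the laws have infinite height over the residue field.
\end{remark}

\end{document}
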